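\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\des{des}
\DeclareMathOperator\plat{plat}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\dist{dist}

\title{Descents and plateaus on nonnesting permutations\\ of any multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

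\begin{abstract}
Elizalde showed that the descent polynomial of nonnesting permutations with two copies of each letter factors into an Eulerian and a Narayana polynomial, and asked for the distribution of descents and plateaus when there are $k\ge3$ copies. For every $k$, we find the exact distribution of plateaus, a formula for each joint moment, and an explicit local limit law for the joint distribution. We also prove that for $k\ge3$ there is no closed form of the usual kinds: the generating function satisfies no algebraic differential equation, and already the variance of the number of descents is not P-recursive. The proofs count nonnesting words by integrating over configurations of rods with respect to the Euler characteristic.
\end{abstract}

\section{Introduction}

\subsection{Nonnesting permutations and descents}

For a word $\pi$ over the positive integers, let $\des(\pi)$ be the number of {\em descents}, which are positions $i$ with $\pi_i>\pi_{i+1}$, and let $\plat(\pi)$ be the number of {\em plateaus}, which are positions with $\pi_i=\pi_{i+1}$. The distribution of these statistics is well understood on the Stirling permutations of Gessel and Stanley~\cite{GS,Bona}, and on the quasi-Stirling permutations of Archer et al.~\cite{Archer,Equasi}. Both families are noncrossing, and so they decompose recursively like trees.

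This paper concerns their nonnesting counterpart. Join every two consecutive copies of a letter by an arc. The word is {\em nonnesting} if it has no two arcs $(i,m)$ and $(j,\ell)$ with $i<j<\ell<m$. Let $\B_n^k$ be the set of nonnesting words with $k$ copies of each letter of $[n]=\{1,\dots,n\}$, and let
$$B_n^k(t,u)=\sum_{\pi\in\B_n^k}t^{\des(\pi)}u^{\plat(\pi)}.$$
These words were introduced by Athanasiadis~\cite{Ath1,Ath2}. They label the regions of the extended Catalan arrangement $x_i-x_j\in\{0,\pm1,\dots,\pm(k-1)\}$, and
$$|\B_n^k|=n!\,\Cat_{n,k},\qquad\text{where }\Cat_{n,k}=\frac1{(k-1)n+1}\binom{kn}{n}.$$
The {\em shape} of a word is the word up to renaming of its letters, so $\B^k_n$ has $\Cat_{n,k}$ shapes.

Elizalde~\cite{Enonnest} proved that $B_n^2(t,u)$ is the product of an Eulerian and a Narayana polynomial. In \cite[Problem~5.2]{Enonnest} he asked for the distribution of descents and plateaus on $\B_n^k$ when $k\ge3$, observing that $B_4^3(t,1)$ is not palindromic. The factorization has since been extended to a different family, the canon permutations~\cite{Ecanon}, and explained through $P$-partitions by Beck and Deligeorgaki~\cite{BD}. Other recent work on these words includes~\cite{Cowan,DM,Laudone}. To our knowledge, the problem for $\B_n^k$ has remained open for every $k\ge3$.

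We answer it exactly for plateaus, and both asymptotically and moment by moment for the joint distribution. We do not give a closed form for $B_n^k(t,u)$. We show instead that its generating function is not algebraic, D-finite, or even differentially algebraic.

\subsection{Rods and $k$-Catalan numbers}

Fix $k\ge2$ from now on. The series $F=\sum_{n\ge0}\Cat_{n,k}z^n$ satisfies $F=1+zF^k$. Its radius of convergence is $z_c=(k-1)^{k-1}/k^k$, where it takes the value $F_c=k/(k-1)$. We write
$$w=F-1=zF^k,\qquad \gamma=1-(k-1)w.$$
We will use the standard expansions \cite[Sec.~5.4]{GKP}
\begin{equation}\label{eq:Lagrange}
[z^n]F^r=\frac{r}{kn+r}\binom{kn+r}{n},\qquad [z^n]\frac{F^r}{\gamma}=\binom{kn+r-1}{n}.
\end{equation}

A {\em rod} of size $j$ is a set $\{x,x+1,\dots,x+j-1\}\subset\R$. Let $P_D(z)$ count the collections of disjoint rods of size $k$ in $[D]$, with weight $-z$ for each rod. Set $P_D=0$ for $D<0$. Then $P_0=\dots=P_{k-1}=1$, and $P_D=P_{D-1}-zP_{D-k}$ for $D\ge1$. Letting $Q_D=F^DP_D$, we get
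\begin{equation}\label{eq:PQ}
\sum_{D\ge0}P_Dx^D=\frac1{1-x+zx^k},\qquad
\sum_{D\ge0}Q_Dx^D=\frac1{(1-x)\bigl(1-w(x+\dots+x^{k-1})\bigr)}.
\end{equation}
In particular, $Q_D\to1/\gamma$ and $P_{D-1}/P_D\to F$ as formal power series when $D\to\infty$.

Our results are stated in Section~\ref{sec:results}. Section~\ref{sec:Euler} develops the counting method, and Section~\ref{sec:exact} applies it to obtain exact formulas. We prove differential transcendence in Section~\ref{sec:trans} and the local limit law in Section~\ref{sec:limit}. Section~\ref{sec:general} treats plateaus for arbitrary multisets.

\section{Main results}\label{sec:results}

Let $\PP_n$, $\E_n$ and $\Var_n$ refer to the uniform distribution on $\B_n^k$. Our first result gives the joint distribution of descents and plateaus for large $n$.

\begin{theorem}\label{thm:limit}
Let
$$\sigma_k^2=\frac k{12}+\frac1{6k}\sum_{d=1}^{k-1}(k-d)^2\Bigl(1-\frac1k\Bigr)^d,$$
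and let $p_k$ be the probability distribution given by Equation~\eqref{eq:pk} below. For each $j\ge0$, uniformly in $r\in\Z$ as $n\to\infty$,
$$\PP_n(\des=r,\ \plat=j)=\frac{p_k(j)}{\sigma_k\sqrt{2\pi n}}\exp\left(-\frac{(r-kn/2)^2}{2\sigma_k^2n}\right)+o(n^{-1/2}).$$
The same formula without the factor $p_k(j)$ holds for $\PP_n(\des=r)$.
\end{theorem}

A series $y(z)$ is {\em differentially algebraic} if $\mathcal P(z,y,y',\dots,y^{(m)})=0$ for some nonzero polynomial $\mathcal P$. Otherwise it is {\em differentially transcendental}. For $k=2$, the factorization in~\cite{Enonnest} gives $\Var_n(\des)=\frac{n+1}{12}+\frac{n^2-1}{4(2n-1)}$ for $n\ge2$. Nothing of this kind holds for larger $k$.

\begin{theorem}\label{thm:trans}
For every $k\ge3$, the series
$$\sum_{n\ge0}\frac{z^n}{n!}\sum_{\pi\in\B_n^k}\des(\pi)^2\qquad\text{and}\qquad\sum_{n\ge0}\frac{z^n}{n!}\sum_{\pi\in\B_n^k}\plat(\pi)^2$$
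are differentially transcendental, and have the ray $[z_c,\infty)$ as a natural boundary. In particular, neither $\Var_n(\des)$ nor $\Var_n(\plat)$ satisfies a linear recurrence with polynomial coefficients.
\end{theorem}

\begin{corollary}
For $k\ge3$, the series $\sum_nB_n^k(t,u)z^n/n!$ satisfies no algebraic differential equation in $z$ with coefficients in $\CC[z,t,u]$. The same holds after setting one of $t,u$ equal to $1$.
\end{corollary}

\begin{proof}
Suppose that $y\in\CC[t,u][[z]]$ satisfies such an equation, and take one of minimal order, and then of minimal degree in the highest derivative. Differentiating it with respect to $t$ gives a nontrivial linear differential equation for $\partial_ty$ over the differential field generated by $y$. Thus $\partial_ty$ also satisfies an algebraic differential equation. So does $y|_{t=1}$, as we see by dividing the equation by a power of $t-1$ and setting $t=1$. The same applies to $u$. Taking two derivatives and specializing now contradicts Theorem~\ref{thm:trans}.
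\end{proof}

Both theorems rest on exact formulas. For $\alpha,\beta\ge1$, define
\begin{equation}\label{eq:G}
G_{\alpha\beta}=F^{\alpha+\beta-1}+\sum_{D\ge1}\frac{P_{D-\alpha}P_{D-\beta}-P_{D-1}P_{D+1-\alpha-\beta}}{P_{D-1}P_D}.
\end{equation}
Define column vectors $f,g$ and a matrix $T$, indexed by $[k-1]$, by
$$f_i=F^i,\qquad g_i=F^{k-i},\qquad T_{ij}=\mathbf 1_{i<j}+zG_{k-i,j}.$$

\begin{theorem}\label{thm:plat}
For $k\ge2$,
$$\sum_{n\ge0}B_n^k(1,1+v)\frac{z^n}{n!}=F+vz\,f^\tp(I-vT)^{-1}g.$$
\end{theorem}

With $\dot g_i=(k-i)F^{k-i-1}$, the distribution $p_k$ in Theorem~\ref{thm:limit} is given by
\begin{equation}\label{eq:pk}
\sum_{j\ge0}p_k(j)(1+v)^j=\Bigl(1+vz\,f^\tp(I-vT)^{-1}\dot g\Bigr)^2\,\Big|_{z=z_c}.
\end{equation}

\begin{theorem}\label{thm:var}
Let
$$\Lambda(z)=\sum_{n\ge0}\lambda_nz^n=\frac1F\sum_{D\ge1}\frac{1-\gamma Q_D}{Q_{D-1}Q_D}.$$
For $n\ge2$, we have $\E_n(\plat)=k-1$, $\E_n(\des)=k(n-1)/2$, and
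\begin{align*}
\Var_n(\plat)&=\frac{2\lambda_n}{\Cat_{n,k}}-(k-1)(k-2),\\
\Var_n(\des)&=\frac{kn-k+2}{12}+\frac{\Var_n(\plat)}4\\
&\quad+\frac1{6\,\Cat_{n,k}}\left[\sum_{d=1}^{k-1}(k-d)^2\binom{kn-d-1}{n-2}-\frac{(k^3-k)(2k-1)}{3(kn-1)}\binom{kn-1}{n-2}\right].
\end{align*}
\end{theorem}

A formula for all joint moments appears in Corollary~\ref{cor:moments}.

\begin{example}
Let $k=3$. Then $\Lambda=z+7z^2+30z^3+\cdots$, and Theorem~\ref{thm:var} gives $\Var_n(\des)=11/12$ and $4/3$ for $n=2,3$. This agrees with
$$B_2^3(t,1)=(1+t)(1+t+t^2),\qquad B_3^3(t,1)=(1+4t+t^2)(1+2t+6t^2+2t^3+t^4).$$
In Theorem~\ref{thm:limit} we have $\sigma_3^2=137/324$ and $p_3(0)\approx0.23$. Theorem~\ref{thm:plat} simplifies to
$$\sum_{n\ge0}B_n^3(1,1+v)\frac{z^n}{n!}=\frac{F}{(1-vzF^2)^2-v^2zF(1+zG_{22})},\qquad G_{22}=2+4z+17z^2+\cdots.$$
By Theorem~\ref{thm:trans}, the series $G_{22}$ must be differentially transcendental. Setting $v=-1$, so is the generating function for the elements of $\B_n^3$ with no plateaus.
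\end{example}

\section{Counting with the Euler characteristic}\label{sec:Euler}

Postnikov and Stanley~\cite{PS} and Bernardi~\cite{Bernardi} counted the regions of deformed braid arrangements by taking limits over finite configurations on a line. We need to count regions subject to adjacency conditions. For this purpose we use integration with respect to the Euler characteristic~\cite{Viro}. The product formula in Lemma~\ref{lem:product} is of a type that is familiar for configuration spaces; see~\cite{GLM}.

\subsection{Words as configurations of rods}

A {\em realization} of a word assigns increasing real numbers to its positions so that every arc has length $1$. The copies of each letter then form a rod. The following fact is due to Athanasiadis~\cite{Ath2}.

\begin{lemma}\label{lem:real}
A word has a realization if and only if it is nonnesting. Its realizations, described by the first points of the rods, form an open convex polyhedron.
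\end{lemma}

\begin{proof}
Arcs of equal length do not nest, and realizations are defined by strict linear inequalities. Given a nonnesting word, place its positions from left to right, keeping the right ends of all unfinished arcs beyond the current point. A first copy can be placed just after the current point. Any other copy finishes the unfinished arc that started earliest, whose right end comes before those of all the others.
\end{proof}

Call a set {\em polyhedral} if it is a finite disjoint union of relatively open convex polyhedra. We recall from \cite[Ch.~4]{vdD} that such sets have an Euler characteristic $\chi$. It is additive under disjoint unions, multiplicative under products, invariant under piecewise affine bijections, and equal to $(-1)^d$ on a nonempty relatively open convex polyhedron of dimension $d$. If $h$ has finitely many level sets, all polyhedral, one defines $\int h\,d\chi=\sum_c c\,\chi(h^{-1}(c))$. The Fubini formula $\chi(Y)=\int\chi(Y_x)\,d\chi(x)$ holds for the fibers $Y_x$ of a linear projection. We integrate power series coefficient by coefficient.

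Let $U\subseteq\R$ be a finite union of open intervals. Let $Y_n(U)$ be the set of $y_1<\dots<y_n$ such that the rods of size $k$ starting at these points are disjoint and contained in $U$. Define
$$\Xi(U)=\sum_{n\ge0}\chi(Y_n(U))(-z)^n.$$
For $\varphi\in\R/\Z$, split $U\cap(\varphi+\Z)$ into maximal runs of consecutive points, and let $Z(\varphi)$ be the product of $P_\ell$ over the sizes $\ell$ of the finite runs. Choose a nonempty finite set of {\em vertices} on the circle $\R/\Z$ that includes the images of all boundary points of $U$. The open intervals between vertices are called {\em edges}. Note that $Z$ is constant on each edge.

\begin{lemma}\label{lem:product}
\begin{enumerate}[(a)]
\item If $U$ is bounded, then $\Xi(U)=\prod_{\rm vertices}Z\big/\prod_{\rm edges}Z$.
\item Suppose that $\R\setminus U$ is bounded. Let $\omega(\varphi)=1$ if $\varphi+\Z\subseteq U$. Otherwise, let $\omega(\varphi)=F^{d+1}Z(\varphi)/\gamma$, where $d$ is the diameter of $(\varphi+\Z)\setminus U$. Then $\Xi(U)=F\prod_{\rm vertices}\omega\big/\prod_{\rm edges}\omega$.
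\end{enumerate}
\end{lemma}

\begin{proof}
Rods over different points of $\R/\Z$ are always disjoint, so $\Xi(U)$ is a product of one factor for each vertex and each edge. A vertex contributes $Z$. A configuration over an edge consists of $j\ge0$ distinct points of the edge, which range over an open $j$-simplex, and a nonempty configuration over each of them. The edge thus contributes $\sum_j(-1)^j(Z-1)^j=1/Z$. This proves~(a).

For (b), let $U_L=U\cap(-L,L)$ for an integer $L$. The set $Y_n(U)$ is a finite disjoint union of open convex polyhedra, so $\chi(Y_n(U_L))=\chi(Y_n(U))$ for large $L$. Adding a vertex does not change our products, so we can assume that $0$ is a vertex. By (a), we have $\Xi((-L,L))=P_{2L-1}/P_{2L}\to F$. Now divide the formula for $\Xi(U_L)$ by the formula for $\Xi((-L,L))$ with the same vertices. Each ratio of corresponding factors is either $1$ or of the form $Z(\varphi)P_aP_b/P_{a+b+d+1}$ with $a,b\to\infty$. It tends to $\omega(\varphi)$ because $Q_D\to1/\gamma$.
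\end{proof}

\subsection{Prescribing adjacent entries}

Let $\rho$ be a nonnesting word on $m\ge1$ letters, with any multiplicities. Its {\em gaps} are the spaces between adjacent positions and the two outer spaces. Let $S$ be a set of gaps. An {\em extension} of $(\rho,S)$ is a nonnesting word obtained by inserting new letters, with $k$ copies each, so that nothing is inserted in the gaps in $S$. Extensions are taken up to renaming of the new letters, and have weight $z$ for each new letter.

Translate the realizations of $\rho$ so that one chosen position is at $0$. They then form an open convex polyhedron $\Omega_\rho\subseteq\R^{m-1}$. For $x\in\Omega_\rho$, let $U_x$ be the union of the open intervals that correspond to the gaps not in $S$.

\begin{lemma}\label{lem:extension}
Let $\Omega\subseteq\Omega_\rho$ be an open convex polyhedron. The extensions of $(\rho,S)$ that have a realization restricting to a point of $\Omega$ have generating function
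$$(-1)^{m-1}\int_\Omega\Xi(U_x)\,d\chi(x).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:real}, the set $\{(x,y):x\in\Omega,\ y\in Y_n(U_x)\}$ is a disjoint union of nonempty open convex polyhedra of dimension $m-1+n$, one for each such extension with $n$ new letters. Compute its Euler characteristic with the Fubini formula.
\end{proof}

\begin{corollary}\label{cor:moments}
For $i+j\ge1$,
$$\sum_{n\ge0}\frac{z^n}{n!}\sum_{\pi\in\B_n^k}\binom{\des(\pi)}i\binom{\plat(\pi)}j=\sum_{m=1}^{2i+j}(-1)^{m-1}\frac{z^m}{m!}\sum_{\rho\in\B_m^k}\sum_S\int_{\Omega_\rho}\Xi(U_x)\,d\chi(x).$$
Here $S$ ranges over the sets of $i$ descents and $j$ plateaus of $\rho$ that together involve every letter, and $\Xi(U_x)$ is given by Lemma~\ref{lem:product}(b).
\end{corollary}

\begin{proof}
Choose $i$ descents and $j$ plateaus of $\pi$, delete the letters not involved in them, and standardize to get $\rho$. Each extension of $(\rho,S)$ with $n-m$ new letters arises $n!/m!$ times.
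\end{proof}

In the following situation the integrand is constant. Let $\Omega=\{0=y_1<\dots<y_m<1\}$, and put $y_{m+1}=1$. Take $m$ rods of size $k$, where the $i$th rod has $y_i$ in a prescribed one of its $k$ places. These rods spell the same word $\rho$ throughout $\Omega$. Suppose that each gap in $S$ is an integer translate of some $(y_i,y_{i+1})$. Let $e$ be the number of indices $i$ that are used. Let $d$ be the sum, over these indices, of the shift between the first and the last translate in $S$.

Each of these shifts is at most $k-1$, so all finite runs have size less than $k$, and $Z=1$. By Lemmas~\ref{lem:product}(b) and~\ref{lem:extension}, the extensions realizable over $\Omega$, now with weight $z$ for {\em every} letter, have generating function
\begin{equation}\label{eq:local}
F\Bigl(\frac w\gamma\Bigr)^m\Bigl(\frac\gamma F\Bigr)^eF^{-d}.
\end{equation}

\section{Exact formulas}\label{sec:exact}

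\subsection{The distribution of plateaus}

\begin{lemma}\label{lem:G}
Consider shapes of nonnesting words that begin with a letter $a$ having $\alpha$ copies, end with a letter $b\ne a$ having $\beta$ copies, and have $k$ copies of every other letter. Their generating function by the number of other letters is $G_{\alpha\beta}$.
\end{lemma}

\begin{proof}
Put the first position at $0$ and the last at $y$. The other rods must lie in the set $U_y$ obtained from $(0,y)$ by removing the rods of $a$ and $b$. If $D-1<y<D$, Lemma~\ref{lem:product}(a) with vertices $0$ and $y$ gives $\Xi(U_y)=P_{D-\alpha}P_{D-\beta}/(P_{D-1}P_D)$. If $y=D$, it gives $\Xi(U_y)=P_{D+1-\alpha-\beta}/P_D$. These expressions vanish when the two rods collide or do not fit in $[0,y]$. Apply Lemma~\ref{lem:extension} to each of the possible words in $a$ and $b$. The shapes realizable with $y<L$ are then counted by
\begin{equation}\label{eq:GL}
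\sum_{D=1}^L\frac{P_{D-\alpha}P_{D-\beta}}{P_{D-1}P_D}-\sum_{D=1}^{L-1}\frac{P_{D+1-\alpha-\beta}}{P_D}.
\end{equation}
Each coefficient stabilizes as $L\to\infty$. Since $P_{L+1-\alpha-\beta}/P_L\to F^{\alpha+\beta-1}$, the limit is~\eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plat}]
The coefficient of $v^r$ on the left counts shapes with $r$ marked plateaus. No other arc passes over a plateau, so only the repeated letter appears on both of its sides. Cutting at the marked plateaus therefore gives $r+1$ nonnesting pieces, and gluing nonnesting pieces in this way never creates a nesting.

Say that a plateau has type $i$ if it follows the $i$th copy of its letter. Suppose that $r\ge1$ and that the first marked plateau has type $i$. The first piece ends with a letter having $i$ copies in it, and we give this letter weight $z$. Prepending a new letter with one copy, we see that the first piece contributes $zG_{1i}=zf_i$. Symmetrically, the last piece, after a plateau of type $j$, contributes $g_j$.

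Now consider a piece between plateaus of types $i$ and $j$. If the two plateaus have different letters, it contributes $zG_{k-i,j}$. If they have the same letter, then $i<j$, and the piece is too short to contain a rod of size $k$, so it contributes $1$. The total is $zf^\tp T^{r-1}g$.
\end{proof}

\subsection{Means and variances}

For distinct letters $a,b$ of a word, let $N_{ab}$ be the number of times that $a$ is immediately followed by $b$. Define
$$M_1=\sum_{a\ne b}\binom{N_{ab}}2,\qquad M_2=\sum_{a<b}N_{ab}N_{ba},$$
and
\begin{equation}\label{eq:M}
M=\sum_{a<b}(N_{ab}-N_{ba})^2=kn-1-\plat+2M_1-2M_2.
\end{equation}
These quantities depend only on the shape.

\begin{lemma}\label{lem:cond}
For $n\ge2$, the conditional mean and variance of $\des$ given the shape are $(kn-1-\plat)/2$ and $(M+2)/12$.
\end{lemma}

\begin{proof}
Give the letters independent uniform labels $\xi_a\in[0,1]$. Then $2\des=kn-1-\plat+X$, where $X=\sum_{a\ne b}N_{ab}\sgn(\xi_a-\xi_b)$ has mean $0$. For $a\ne b$ and $c\ne d$, the mean of $\sgn(\xi_a-\xi_b)\sgn(\xi_c-\xi_d)$ is
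$$\tfrac13(\delta_{ac}+\delta_{bd}-\delta_{ad}-\delta_{bc})+\tfrac13(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}).$$
Hence $3\,\E X^2=\sum_a\bigl(\sum_b(N_{ab}-N_{ba})\bigr)^2+M$. The first and last letters of the word are different, because all rods have the same size. The inner sum is $1$ for the first letter, $-1$ for the last, and $0$ for the others.
\end{proof}

\begin{lemma}\label{lem:M}
We have
$$\sum_n\Cat_{n,k}\E_n(M_1)z^n=\frac{w^2}\gamma\sum_{d=1}^{k-1}(k-d)^2F^{-d},\qquad \sum_n\Cat_{n,k}\E_n(M_2)z^n=\frac{k^3-k}3\cdot\frac{w^2}F.$$
\end{lemma}

\begin{proof}
Consider two occurrences of $ab$. In any realization, the first gap is shorter than $1$ because $a$ has a later copy, and the second is shorter than $1$ because $b$ has an earlier copy. After a translation, the gaps are $(0,y)$ and $(d,d+y)$, with $0<y<1$ and $d\in[k-1]$. Each of the two rods has $k-d$ possible placements. Now use~\eqref{eq:local} with $m=2$ and $e=1$.

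Similarly, an occurrence of $ab$ and a later occurrence of $ba$ give gaps $(0,y)$ and $(j+y,j+1)$, with $0<y<1$ and $0\le j\le k-2$. The rods have $(k-1-j)(k-j)$ placements, and these numbers add up to $(k^3-k)/3$. Use~\eqref{eq:local} with $m=e=2$ and $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
The coefficient of $v$ in Theorem~\ref{thm:plat} is $(k-1)w$. Together with Lemma~\ref{lem:cond}, this gives the two means. The coefficient of $v^2$ is
\begin{equation}\label{eq:v2}
w\sum_{D=1}^{k-1}(k-1-D)F^{-D}+w^2\sum_{\alpha,\beta=1}^{k-1}F^{-\alpha-\beta}G_{\alpha\beta}.
\end{equation}
For $D\ge0$, Equation~\eqref{eq:PQ} gives $w\sum_\alpha Q_{D-\alpha}=Q_D-1$. Applying this twice, we get $w^2\sum_{\alpha,\beta}Q_{D-\alpha-\beta}=Q_D-1-w\min(D,k-1)$, which vanishes for $D=1$. Now use~\eqref{eq:GL}, shifting the index in its second sum. The second term of~\eqref{eq:v2} becomes
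$$\frac1F\sum_{D\ge1}\left[\frac{(Q_D-1)^2}{Q_{D-1}Q_D}-\frac{Q_D-1-w\min(D,k-1)}{Q_{D-1}}\right]=\Lambda-\sum_{D=1}^{k-1}\frac{w(k-1-D)}{FQ_{D-1}}.$$
Since $FQ_{D-1}=F^D$ for $1\le D\le k$, the expression~\eqref{eq:v2} equals $\Lambda$. Thus $\E_n\binom{\plat}2=\lambda_n/\Cat_{n,k}$, which gives $\Var_n(\plat)$.

By Lemma~\ref{lem:cond}, we have $\Var_n(\des)=(\E_n(M)+2)/12+\Var_n(\plat)/4$. The stated formula follows from Lemma~\ref{lem:M} and Equations~\eqref{eq:M} and~\eqref{eq:Lagrange}.
\end{proof}

\section{Differential transcendence}\label{sec:trans}

Sums with denominators like $P_{D-1}P_D$ arise in the iterated kernel method, where their poles are used to rule out D-finiteness~\cite{MR}. To rule out nonlinear equations as well, we show that $\Lambda$ blows up at a dense set of points of an interval, and yet has smooth boundary values at almost all of its points.

\subsection{The roots of $1-x+zx^k$}

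In the next lemma, {\em root} means a root in $x$ of this polynomial.

\begin{lemma}\label{lem:roots}
\begin{enumerate}[(a)]
\item For $D\ge0$, all zeros of $P_D$ lie in $(z_c,\infty)$.
\item For $z\notin[z_c,\infty)$, there is a unique root of smallest modulus. It is simple, and it continues $F$ analytically. The series defining $G_{\alpha\beta}$ and $\Lambda$ converge locally uniformly on $\CC\setminus[z_c,\infty)$.
\item For $z=z_c$, the root $F_c$ is double, and all other roots have larger modulus.
\item For $z>z_c$ and $k\ge3$, the roots $x_1,\dots,x_k$ are simple. When listed by increasing modulus, they satisfy $x_2=\bar x_1\notin\R$ and $|x_2|<|x_3|$. If $k\ge4$, then $x_4=\bar x_3\notin\R$, and $|x_4|<|x_i|$ for $i\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection graph of the rods of size $k$ in $[D]$ is claw-free, and $P_D(-z)$ is its independence polynomial. Such polynomials have only real zeros~\cite{CS}. Clearly $P_D>0$ for $z\le0$, and~\eqref{eq:PQ} gives $Q_D\ge1$ for $0\le z\le z_c$. This proves (a).

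A multiple root occurs only for $z=z_c$. Every root satisfies $|x-1|=|z||x|^k$. Thus two distinct roots of equal modulus are complex conjugates, and then $z$ is real. For real $z\le z_c$, write $z=w/(1+w)^k$ with $-1<w\le1/(k-1)$. The roots are $1+w$ times the zeros of
$$1-(1+w)x+wx^k=(1-x)\bigl(1-w(x+\dots+x^{k-1})\bigr).$$
The only zero with $|x|\le1$ is $x=1$, by the triangle inequality applied to the left side if $w<0$, and to the right side if $w\ge0$. This proves (c) and the claims about roots in (b). It follows from~\eqref{eq:PQ} that $\gamma Q_D\to1$ exponentially fast, locally uniformly on $\CC\setminus[z_c,\infty)$. Together with (a), this gives the convergence in (b).

For $z>z_c$ there is no positive root. All roots satisfy $z|x|^k\le|x|+1$, with equality only for a negative root. Such a root therefore has strictly the largest modulus, and (d) follows.
\end{proof}

When $z\ne0,z_c$, partial fractions give
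\begin{equation}\label{eq:partial}
P_D=\sum_{i=1}^kc_ix_i^{-D}\quad(D\ge0),\qquad\text{where }c_i=\frac1{k-(k-1)x_i}.
\end{equation}

\subsection{Boundary behavior}

\begin{lemma}\label{lem:boundary}
Let $k\ge3$, and consider $\Lambda$ on the upper half-plane. Every open interval in $(z_c,\infty)$ contains an open interval $J$ such that
\begin{enumerate}[(i)]
\item $|\Lambda(\zeta+\mathrm iy)|\to\infty$ as $y\to0^+$, for a dense set of $\zeta\in J$;
\item $\Lambda$ and all its derivatives have finite nontangential limits at almost every point of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a compact subinterval $J_0$, and number the roots analytically near $J_0$ as in Lemma~\ref{lem:roots}(d), with $x_1=F$ in the upper half-plane. Put $q_i=x_1/x_i$, $a_i=c_i/c_1$ and $q=q_2$. On $J_0$ we have $|q|=|a_2|=1$ and $q\ne1$, while $|q|<1$ above $J_0$. Shrinking $J_0$, we can assume that $q'\ne0$ and $|q_i|\le\theta<1$ for $i\ge3$ in a neighborhood of $J_0$. Define
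\begin{align}
R_D&=\gamma Q_D=1+\sum_{i\ge2}a_iq_i^D,\notag\\
\eps_D&=1-q+qR_{D-1}-R_D=\sum_{i\ge3}a_i(q-q_i)q_i^{D-1}.\label{eq:eps}
\end{align}
Then $(1-q)(1-R_D)=\eps_D+q(R_D-R_{D-1})$. After dividing by $R_{D-1}R_D$, the last term telescopes, and we obtain
$$\Lambda=\frac{\gamma^2}{F(1-q)}\Bigl(\Theta+\frac q\gamma-q\Bigr),\qquad\text{where }\Theta=\sum_{D\ge1}\frac{\eps_D}{R_{D-1}R_D}.$$
It suffices to prove (i) and (ii) for $\Theta$, whose numerators are $O(\theta^D)$. In what follows, $D$ is large, $z$ is near $J_0$, and the constants depend only on $k$ and $J_0$.

\medskip\noindent{\em The zeros.} Let $\mathcal Z_D\subset\R$ be the zero set of $P_D$. We have $R_D=1+a_2q^D+O(\theta^D)$. If $|R_D(z)|\le1/2$, then $|q(z)|^D\asymp1$. Hence $|R_D'(z)|\asymp D$, and $R_D''=O(D^2)$ within distance $1/D$ of $z$. By Rouch\'e's theorem, when $|R_D(z)|$ is below a small constant, there is a zero within distance $O(|R_D(z)|/D)$ of $z$. It follows that
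\begin{equation}\label{eq:lower}
|R_D(z)|\ge c\min\{1,\dist(z,\mathcal Z_D)\}.
\end{equation}
Moreover, as $z$ moves along $J_0$, the point $a_2q^D$ goes around the unit circle at speed $\asymp D$. Each time it passes $-1$ there is a zero nearby, so $\bigcup_D\mathcal Z_D$ is dense in $J_0$.

\medskip\noindent{\em The residues.} Let $\zeta\in\mathcal Z_D\cap J_0$. By~\eqref{eq:eps}, at this point we have $R_{D-1}=(\eps_D-1+q)/q$ and $R_{D+1}=1-q-\eps_{D+1}$. The $D$th and $(D+1)$st terms of $\Theta$ thus have simple poles at $\zeta$, with total residue
$$r_D=\frac1{R_D'}\left(\frac{\eps_D}{R_{D-1}}+\frac{\eps_{D+1}}{R_{D+1}}\right)=\frac{\eps_{D+1}-q\eps_D+O(|q_3|^{2D})}{(1-q)R_D'}.$$
Here $\eps_{D+1}-q\eps_D=-\sum_{i\ge3}a_i(q-q_i)^2q_i^{D-1}$. For $k=3$, this sum has a single term. For $k\ge4$, the terms $i=3,4$ dominate, and the ratio of their moduli is $|x_2-x_3|^2/|x_2-\bar x_3|^2$. This ratio is never $1$, because neither $x_2$ nor $x_3$ is real. In both cases,
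\begin{equation}\label{eq:residue}
|r_D|\asymp|q_3(\zeta)|^D/D.
\end{equation}

\medskip\noindent{\em Proof of (i).} Fix a large integer $\ell$. Choose a compact subinterval of $J_0$ on which $q^j\ne1$ for all $j\in[\ell]$. At a common zero of $P_D$ and $P_{D+j}$ we have $q^j=1+O(\theta^D)$. On this subinterval, this forces $j>\ell$ once $D$ exceeds some $D_0$. Take $D_0$ large enough for all the above estimates, and let $J$ be a further subinterval that contains no zero of $P_D$ for $D\le D_0$.

Let $\zeta\in J$ be a zero of some $P_D$. By~\eqref{eq:eps}, the larger of $|R_{D-1}|$ and $|R_D|$ is bounded away from $0$. By~\eqref{eq:lower}, the smaller is at least $cy$ at the point $\zeta+\mathrm iy$. Dominated convergence now gives
$$\lim_{y\to0^+}\mathrm iy\,\Theta(\zeta+\mathrm iy)=\sum_{D:\,P_D(\zeta)=0}r_D.$$
The indices in this sum are more than $\ell$ apart. If $\ell$ is large enough, then by~\eqref{eq:residue} the first term is larger in modulus than all the others together. The limit is therefore nonzero, proving~(i).

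\medskip\noindent{\em Proof of (ii).} We have $|\mathcal Z_D|\le D$. By the Borel--Cantelli lemma, almost every $\zeta\in J$ satisfies $\dist(\zeta,\mathcal Z_D)\ge c_\zeta D^{-3}$ for all $D\ge1$. Consider a small closed nontangential sector at such a point. Since $\mathcal Z_D$ is real, Equation~\eqref{eq:lower} gives $1/R_D=O(D^3)$ on this sector. There we also have $R_D^{(m)}=O(D^m)$ and $\eps_D^{(m)}=O(D^m\theta^D)$ for each $m$. Thus $\Theta$ and all its termwise derivatives converge uniformly on the sector, including its vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
By Section~\ref{sec:exact}, the two series differ from $\Lambda/2$ and $2\Lambda$, respectively, by rational functions of $F$. It thus suffices to consider $\Lambda$. Lemma~\ref{lem:boundary}(i) gives the natural boundary.

Suppose that $\mathcal P(z,\Lambda,\dots,\Lambda^{(m)})=0$, where $\mathcal P(z,y_0,\dots,y_m)\ne0$ has minimal order $m$, and then minimal degree in $y_m$. By minimality, the function $H=(\partial\mathcal P/\partial y_m)(z,\Lambda,\dots,\Lambda^{(m)})$ is not identically zero. The Luzin--Privalov theorem \cite[Ch.~III]{Koosis} states that a nonzero holomorphic function on a half-plane cannot have nontangential limit $0$ on a set of positive measure. By Lemma~\ref{lem:boundary}(ii), there is then a point $\zeta\in J$ at which $\Lambda,\dots,\Lambda^{(m)}$ have finite limits and $H$ has a nonzero limit.

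By the implicit function theorem, near these limiting values our equation takes the form $y_m=\Phi(z,y_0,\dots,y_{m-1})$ with $\Phi$ holomorphic. Apply Cauchy's existence and uniqueness theorem at the initial points $\zeta+\mathrm iy$ for small $y>0$. The solutions exist on disks whose radius does not depend on $y$, and so $\Lambda$ extends holomorphically to a disk around $\zeta$. (For $m=0$, the extension is $\Phi$ itself.) This contradicts Lemma~\ref{lem:boundary}(i).

Finally, if one of the variances were P-recursive, then so would be the coefficients of the corresponding series, since $\Cat_{n,k}$ and the means are P-recursive. That series would then be D-finite.
\end{proof}

\section{The local limit law}\label{sec:limit}

\subsection{Plateaus}

\begin{lemma}\label{lem:platlimit}
The number of plateaus on $\B_n^k$ converges in distribution to the law $p_k$ given by~\eqref{eq:pk}.
\end{lemma}

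\begin{proof}
Let $z\to z_c$ in the sector $|\arg(z-z_c)|\ge\pi/4$. We claim that
\begin{equation}\label{eq:Gsing}
G_{\alpha\beta}(z)=G_{\alpha\beta}(z_c)+\alpha\beta F_c^{\alpha+\beta-2}(F-F_c)+O(z-z_c),
\end{equation}
where $G_{\alpha\beta}(z_c)$ denotes the limiting value.

Let $x_1=F$ and $x_2$ be the two roots near $F_c$, and let $\tilde P_D=c_1x_1^{-D}+c_2x_2^{-D}$. This function is symmetric in $x_1,x_2$ and holomorphic at $z_c$. By Lemma~\ref{lem:roots}(c), we have $P_D-\tilde P_D=O(\varrho^{-D})$ for a fixed $\varrho>F_c$. For any $\delta>0$, we also have $\tilde P_D=O((F_c-\delta)^{-D})$ on a small disk around $z_c$.

Write $x_1/x_2=e^{-\eta}$. Then $\eta\sim b\sqrt{z_c-z}$ for some $b>0$, so $\arg\eta$ stays away from $\pm\pi/2$. From~\eqref{eq:partial} we get $|c_1|\asymp1/|\eta|$ and $c_2/c_1=-1+O(\eta)$. Thus, for large $D$,
$$|\tilde P_D|=|c_1||x_1|^{-D}\,\bigl|1-e^{-\eta(D+O(1))}\bigr|\ge c|x_1|^{-D}.$$
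Using Lemma~\ref{lem:roots}(a) for small $D$, we conclude that $|P_D|\ge c(F_c+\delta)^{-D}$ for all $D\ge0$ and all $z$ in the sector close enough to $z_c$.

Direct expansion gives
$$\tilde P_{D-\alpha}\tilde P_{D-\beta}-\tilde P_{D-1}\tilde P_{D+1-\alpha-\beta}=\kappa\,(\tilde P_{D-1}^2-\tilde P_D\tilde P_{D-2}),$$
where $\kappa=x_1x_2(x_1^{\alpha-1}-x_2^{\alpha-1})(x_1^{\beta-1}-x_2^{\beta-1})/(x_1-x_2)^2$. This function is holomorphic at $z_c$, with value $(\alpha-1)(\beta-1)F_c^{\alpha+\beta-2}$. The sum $\sum_{D\ge1}(P_{D-1}^2-P_DP_{D-2})/(P_{D-1}P_D)$ telescopes to $F$. Therefore
$$G_{\alpha\beta}=F^{\alpha+\beta-1}+\kappa F+\sum_{D\ge1}\frac{h_D}{P_{D-1}P_D},$$
where $h_D$ is holomorphic and $O(\varrho^{-D}(F_c-\delta)^{-D})$ on the disk. When $\delta$ is small, Cauchy's estimates show that the terms of the last sum and their derivatives decay exponentially in $D$, uniformly in the sector near $z_c$. This sum is thus a constant plus $O(z-z_c)$. Since $\alpha+\beta-1+(\alpha-1)(\beta-1)=\alpha\beta$, the claim follows.

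Let a dot denote the coefficient of $F-F_c$ in an expansion like~\eqref{eq:Gsing}. The claim says that $\dot T=z_c\,\dot g\dot f^\tp$. By the product rule, applying the dot to the right side of Theorem~\ref{thm:plat}, as a power series in $v$, gives
$$\bigl(1+vz_c\,\dot f^\tp(I-vT)^{-1}g\bigr)\bigl(1+vz_c\,f^\tp(I-vT)^{-1}\dot g\bigr).$$
The two factors are equal because $T_{ij}=T_{k-j,k-i}$.

By Lemma~\ref{lem:roots}(b) and the transfer theorem \cite[Thm.~VI.3]{FS}, an error $O(z-z_c)$ contributes $O(z_c^{-n}n^{-2})=o(\Cat_{n,k})$ to the coefficient of $z^n$. Hence $\E_n\binom{\plat}r$ tends to the coefficient of $v^r$ on the right side of~\eqref{eq:pk}. These coefficients grow at most exponentially in $r$, so the lemma follows by the method of moments.
\end{proof}

\subsection{Typical shapes}

\begin{lemma}\label{lem:LLN}
We have $M/n\to12\sigma_k^2$ in probability.
\end{lemma}

\begin{proof}
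Let $\nu_i$ be the number of later occurrences of the adjacent pair $\pi_i\pi_{i+1}$ if $\pi_i\ne\pi_{i+1}$, and let $\nu_i=0$ otherwise. Then $M_1=\sum_i\nu_i$ and $0\le\nu_i<k$. Put $\mu=\sum_{d=1}^{k-1}(1-d/k)^2(1-1/k)^d$, so that $12\sigma_k^2=k(1+2\mu)$. The means of $\plat$ and $M_2$ are bounded. By~\eqref{eq:M}, it is enough to show that $M_1/(kn)\to\mu$ in probability.

Call a window of $m$ consecutive positions {\em tight} if, in some realization, it lies in an interval of length less than $1$. Prescribe which copy of its letter each position holds, in one of $k^m$ ways. We may also require some of the gaps in the window to be repeated after given admissible shifts, with total $d$. By~\eqref{eq:local} with $e=m-1$, and by~\eqref{eq:Lagrange}, the number of shapes with one such tight window marked is
$$\binom{kn+1-m-d}{n-m}\sim kn\,\Cat_{n,k}\,k^{-m}(1-1/k)^d.$$
Taking $d=0$ shows that the expected proportion of tight windows tends to $1$. A shift $j$ is admissible for a gap when both of its entries have at least $j$ later copies, which allows $(k-j)^2$ of the $k^2$ choices. Taking $m=2$ and $m=h+2$, we obtain, for each fixed $h\ge2$,
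$$\frac1{kn}\sum_i\E_n(\nu_i)\to\mu,\qquad\frac1{kn}\sum_i\E_n(\nu_i\nu_{i+h})\to\mu^2.$$
For fixed $\ell$, the quantity $M_1/(kn)-\mu$ differs by $O(\ell/n)$ from the average over $i$ of $\frac1\ell\sum_{h=1}^{\ell}(\nu_{i+h}-\mu)$. By the Cauchy--Schwarz inequality, its mean square is at most $3k^2/\ell+o(1)$. Now let $\ell\to\infty$.
\end{proof}

\begin{lemma}\label{lem:char}
There is a constant $c>0$ such that, for all but an exponentially small proportion of the shapes,
$$\bigl|\E_n(e^{\mathrm i\tau\des}\mid\text{\rm shape})\bigr|\le e^{-cn\tau^2}\qquad\text{for all }|\tau|\le\pi.$$
\end{lemma}

\begin{proof}
Generate a shape by repeatedly tossing a coin that shows heads with probability $1/k$. On heads, write a new letter. On tails, finish the oldest unfinished arc, or stop if there is none. Every shape with $n$ letters has probability $k^{-n}(1-1/k)^{(k-1)n+1}$, and together they have probability $\asymp n^{-3/2}$.

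The tosses made immediately after writing a last copy are independent. (If the process stops early, continue their sequence with fresh tosses.) By the Chernoff bound, at least $n/(2k)$ of the first $n$ of them are heads, except with exponentially small probability. Thus, in all but an exponentially small proportion of the shapes, there are at least $n/(2k)$ letters $b$ whose first copy directly follows the last copy of some letter $a$. For such a pair, $N_{ab}=1$ and $N_{ba}=0$.

Fix such a shape. The graph that joins two letters when they occupy adjacent positions has maximum degree at most $2k$. We can therefore choose a set $\mathcal I$ of at least $c_1n$ of these letters $b$, at pairwise distances at least $3$. Use the labels from the proof of Lemma~\ref{lem:cond}, and condition on the labels outside $\mathcal I$. Then $\des$ is a constant plus a sum of independent integer variables $X_b$, for $b\in\mathcal I$, where $X_b$ counts the descents that involve $b$.

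With probability at least $c_2>0$, the labels of the neighbors of $b$ cut $[0,1]$ into intervals of length at least $1/(4k)$. In that case $X_b$ takes two consecutive values with probability at least $1/(4k)$ each, since it changes by exactly $1$ when $\xi_b$ crosses $\xi_a$. Its characteristic function then has modulus at most $1-c_3\tau^2$. These events are independent for different $b\in\mathcal I$, because the neighborhoods are disjoint. We obtain the bound $(1-c_2c_3\tau^2)^{|\mathcal I|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Given the shape, $\des$ is a sum of $kn-1$ indicators whose dependency graph has bounded degree. Each of its cumulants is thus $O(n)$, uniformly in the shape~\cite{Janson}. By Lemmas~\ref{lem:cond}, \ref{lem:platlimit} and~\ref{lem:LLN}, it follows that for each real $\tau$,
$$\phi_n(\tau):=\E_n\bigl(e^{\mathrm i\tau(\des-kn/2)/\sqrt n}\,\mathbf 1_{\plat=j}\bigr)\longrightarrow p_k(j)\,e^{-\sigma_k^2\tau^2/2}.$$
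By Lemma~\ref{lem:char}, we have $|\phi_n(\tau)|\le e^{-c\tau^2}+O(e^{-c'n})$ for $|\tau|\le\pi\sqrt n$. The restriction of $\phi_n$ to this range therefore converges in $L^1(\R)$. The theorem now follows from the inversion formula
$$\sqrt n\;\PP_n(\des=r,\ \plat=j)=\frac1{2\pi}\int_{-\pi\sqrt n}^{\pi\sqrt n}\phi_n(\tau)\,e^{-\mathrm i\tau(r-kn/2)/\sqrt n}\,d\tau.$$
The same argument applies without the indicator.
\end{proof}

\section{Generalizations}\label{sec:general}

Athanasiadis~\cite{Ath1} counted the nonnesting permutations of an arbitrary multiset. Our method refines this count by the number of plateaus. Give weight $z_j$ to each letter with $j$ copies. Redefine $F$ and $P_D$ by
$$F=1+\sum_{j\ge1}z_jF^j,\qquad\sum_{D\ge0}P_Dx^D=\frac1{1-x+\sum_{j\ge1}z_jx^j}.$$
Let $G=(G_{\alpha\beta})_{\alpha,\beta\ge1}$ be given by~\eqref{eq:G}, let $f=(F^\alpha)_{\alpha\ge1}$, and let $A$ be the matrix with entries
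$$A_{\alpha\beta}=\sum_{j\ge\alpha+\beta}z_j\,[x^{j-\alpha-\beta}]\,\frac{v}{1-v\sum_{\ell\ge1}x^\ell/P_{\ell-1}}.$$

\begin{theorem}
The generating function for the shapes of all nonnesting words, with weight $1+v$ for each plateau, is $F+f^\tp A(I-GA)^{-1}f$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:product}(a) and~\ref{lem:extension} hold with the same proofs when rods of every size $j$ are allowed, with weight $-z_j$. In particular, $P_{L-1}/P_L=\Xi((0,L))$ tends to the generating function for all shapes. This limit equals $F$ by the recurrence for $P_L$, and so Lemma~\ref{lem:G} holds as well.

Cut at the marked plateaus, as in the proof of Theorem~\ref{thm:plat}. A piece that begins and ends with the same letter, having $\ell$ copies in it, now contributes $\Xi((0,\ell-1)\setminus\Z)=1/P_{\ell-1}$. Thus $A_{\alpha\beta}$ accounts for a letter with $\alpha$ copies before its first marked plateau and $\beta$ copies after its last one, together with the pieces in between. The remaining pieces are counted by $G$ and $f$.
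\end{proof}

Theorem~\ref{thm:limit} describes the coefficients of $B_n^k(t,1)$ within $O(\sqrt n)$ of the center. It leaves open their size further away.

\begin{problem}
For $k\ge3$ and fixed $t>0$, determine the exponential growth rate of $B_n^k(t,1)/n!$. Is it an analytic function of $t$?
\end{problem}

\end{document}
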